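# Coxeter polytopes with a unique pair of non-intersecting facets: a short proof for $d\ge 7$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felikson and Tumarkin proved that a compact hyperbolic Coxeter $d$-polytope with exactly one pair of non-intersecting facets has at most $d+3$ facets, and that no such polytope exists for $d=7$ or $d\ge9$. We give a short proof for $d\ge7$, which includes the whole of the second assertion. It needs no computer search and does not use the theorem in lower dimensions. The first assertion in dimensions $4$, $5$ and $6$ is not reproved here.

## 1. Introduction

Compact hyperbolic Coxeter $d$-polytopes with at most $d+3$ facets were classified in [L], [K], [E1], [E2] and [T]. Those with mutually intersecting facets were found in [FT1]. The next case was settled in [FT2]: if exactly one pair of facets is disjoint, then there are at most $d+3$ facets. That proof is an induction on the dimension, with computer-generated lists of diagrams in each of the dimensions $4,\dots,9$.

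We prove the following part of that result.

**Main Theorem.** *Let $d\ge7$. A compact hyperbolic Coxeter $d$-polytope with exactly one pair of non-intersecting facets has at most $d+3$ facets. Consequently, there is no such polytope for $d=7$ or $d\ge9$.*

**This falls short of the full theorem of [FT2].** The cases $d\le3$ are elementary, but for $d=4,5,6$ I have no replacement for the computer-assisted argument. For $d\ge7$ the proof below is complete and uses no lemma of [FT2]. Like [FT2], it relies on the earlier classifications stated below as Theorems A and B, which are themselves computer-assisted.

Three observations replace the lists and the induction.

- A maximal connected elliptic subdiagram touching the dotted edge defines a face with mutually intersecting facets.
- The product formula for local determinants can be used even when one of the two elliptic diagrams involved is not maximal (Lemma 2.3).
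- A single Galois conjugation removes the main cases that mix the angles $\pi/4$ and $\pi/5$ (Lemma 2.6).

Several ideas are borrowed. Local determinants are due to Vinberg [V1], and conjugating the Gram matrix is familiar from his arithmeticity criterion. Lemma 2.1 rests on the simplest case of the description of Coxeter faces by Borcherds [B] and Allcock [A], which is also the basic tool of [FT1] and [FT2]. Comparing nodes attached to the two extremities of a diagram $B_d$ is an idea of [FT2, Section 3.1].

Section 2 collects the tools. In Section 3 we treat first the subdiagrams $H_3$, $H_4$, $F_4$, then the multiple edges far from the dotted edge, and finally the subdiagrams $B_k$.

## 2. Technical tools

### 2.1. Notation

Let $P\subset\mathbb H^d$ be a compact Coxeter polytope with $n$ facets and Coxeter diagram $\Sigma$. We identify the nodes of $\Sigma$ with the outer unit normals in $\mathbb R^{d,1}$ and put $c_{xy}=-(x,y)$. Thus $c_{xy}=\cos(\pi/m)$ for an edge with label $m$, and $c_{xy}>1$ for a dotted edge.

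An edge is *simple* if $m=3$, *double* if $m=4$, and *heavy* if $m\ge5$. Double and heavy edges are *multiple*. Heavy and dotted edges are *special*.

We write $S+y$ and $S-y$ for adding and deleting a node. The diagram $S^\perp$ consists of the nodes outside $S$ that are not joined with $S$. A neighbor $y$ of an elliptic diagram $S$ is *good* if $S+y$ is elliptic, and *bad* otherwise. We put $\varphi=(1+\sqrt5)/2$ and $\alpha=1/\sqrt2$.

We use the following standard facts [V2].

- The polytope $P$ is simple, and its faces of codimension $k$ correspond to the elliptic subdiagrams of order $k$. We call an elliptic subdiagram of order $d$ a *vertex*. For a vertex $V$ and $t\in V$ there is a unique node $t^*\notin V$ such that $V-t+t^*$ is a vertex.
- The diagram $\Sigma$ is connected, has signature $(d,1)$, and has no parabolic subdiagrams. Every non-elliptic subdiagram contains a Lannér diagram. Two disjoint non-elliptic subdiagrams are always joined.

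A connected elliptic diagram has at most one multiple edge. We call it *stiff* if it is $G_2^{(m)}$ with $m\ge5$, $H_3$, $H_4$ or $F_4$. A connected elliptic diagram containing a stiff one is stiff. The nodes of $H_3$ and $H_4$ are numbered starting from the heavy edge.

A Lannér diagram is *light* if it has no special edges. We write $[p,q,\dots]$ for a path with these labels and $(p,q,\dots)$ for a cycle. Lannér's list [L] shows the following.

- The light diagrams are the triangles $(3,3,4)$, $(3,4,4)$, $(4,4,4)$, the squares $(3,3,3,4)$, $(3,4,3,4)$, and the pentagon $(3,3,3,3,4)$. Each of them except $(3,3,4)$ has at least two nodes whose deletion leaves a diagram of type $B$.
- A Lannér diagram of order $4$ that is not light contains $H_3$. Only $[5,3,4]$ contains exactly one copy.
- A Lannér diagram of order $5$ contains $H_4$ or $F_4$. Only $[5,3,3,3]$, $[5,3,3,4]$ and the pentagon contain exactly one such subdiagram.

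**Theorem A** ([FT1]). *A compact hyperbolic Coxeter polytope with mutually intersecting facets is a simplex of dimension at most $4$ or one of the seven Esselmann $4$-polytopes.*

The diagram of each Esselmann polytope contains $H_4$ or $F_4$.

**Theorem B** ([L], [K], [E1], [E2], [T]). *The only compact hyperbolic Coxeter $d$-polytope with $d\ge7$ and at most $d+3$ facets is Bugaenko's $8$-polytope with $11$ facets.*

By Theorem B, only the bound on the number of facets needs proof. **From now on we assume that $d\ge7$, that $n\ge d+4$, and that $ab$ is the only dotted edge of $\Sigma$.** We call $a$ and $b$ the *ends*.

Since $n\ge d+4$, deleting three nodes never leaves an elliptic diagram. Hence

$$\text{no three nodes meet all Lannér subdiagrams of }\Sigma. \tag{1}$$

### 2.2. Closed subdiagrams

A connected elliptic subdiagram is *closed* if it has no good neighbors. Every connected elliptic subdiagram lies in a closed one.

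The diagram $Z=\{a,b\}^\perp$ is elliptic, because it is not joined with the dotted edge. We call a subdiagram *far* if it lies in $Z$, and *near* otherwise. A far closed diagram is a connected component of $Z$.

**Lemma 2.1.** *Let $S$ be a closed diagram, or a union of two disjoint closed diagrams that are not joined. Then $S^\perp$ is the diagram of a compact Coxeter polytope of dimension $d-|S|$.*

*If $S$ is closed and near and $|S|<d$, then $S^\perp$ is a Lannér diagram of order $3$, $4$ or $5$, or an Esselmann diagram. In particular, every near closed diagram has order at least $d-4\ge3$.*

*Proof.* The facets of the face defined by $S$ correspond to the nodes $y$ with $S+y$ elliptic. These are exactly the nodes of $S^\perp$. They are orthogonal to $S$, so they are the normals of that face.

If $S$ is near, then $S^\perp$ misses an end and has no dotted edge. Now apply Theorem A. ∎

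An edge with label at least $6$ is closed. By Lemma 2.1 it is a component of $Z$.

### 2.3. Local determinants

For an elliptic diagram $S$, let $q_S(y,z)$ be the inner product of the orthogonal projections of $y$ and $z$ to the span of $S$. Put

$$D_S(y)=q_S(y,y)-1=-\det(S+y)/\det S .$$

The inverse Gram matrix of $S$ has non-negative entries. Hence $D_S(y)$ increases with the weights of the edges joining $y$ with $S$.

**Lemma 2.2.** *Let $V$ be a vertex, and let $y,z$ be distinct nodes outside $V$. Then $D_V(y)>0$ and*

$$q_V(y,z)+c_{yz}=\sqrt{D_V(y)D_V(z)} .$$

*Proof.* Let $p$ be the point of $\mathbb H^d$ defined by $V$. Write $y=\bar y+\lambda_yp$, where $\bar y$ lies in the span of $V$ and $\lambda_y=-(y,p)>0$. Then $(y,y)=1$ gives $\lambda_y^2=D_V(y)$. Also $-c_{yz}=q_V(y,z)-\lambda_y\lambda_z$. ∎

**Lemma 2.3.** *Let $V=S+S_1$ be a vertex with two connected components $S$ and $S_1$, and let $x\in S^\perp\setminus S_1$. For any other node $y\notin V$,*

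$$D_S(y)=\frac{\bigl(q_{S_1}(x,y)+c_{xy}\bigr)^2}{D_{S_1}(x)}-q_{S_1}(y,y). \tag{2}$$

*In particular, every $y\in S_1^\perp\setminus S$ is a bad neighbor of $S$ and satisfies*

$$D_S(y)\,D_{S_1}(x)=c_{xy}^2 . \tag{3}$$

*Such a node $y$ exists unless $S_1$ lies in a connected vertex. In particular, it exists if $S_1$ is stiff.*

*Proof.* The formulas follow from Lemma 2.2, since $q_V=q_S+q_{S_1}$.

Let $R\supset S_1$ be closed, with $|R|<d$. By Lemma 2.1 the diagram $R^\perp$ is not elliptic. It lies in $S_1^\perp$, so $S_1^\perp\ne S$. ∎

**Lemma 2.4.** *Let $y$ be a bad neighbor of a stiff diagram $S$.*

1. *If $|S|=2$, then $D_S(y)>0.32$.*
2. *If $S=H_3$, then $D_S(y)\ge\varphi/2$.*
3. *If $|S|=4$, then one of the following holds:*
   - *$D_S(y)\in\{\varphi,\,1+\sqrt2\}$;*
   - *$D_S(y)\ge4$;*
   - *$y$ is joined with $S$ by a single edge of weight $c\ge\cos(\pi/7)$, and $D_S(y)=4c^2-1$.*

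   *In all three cases $D_S(y)\ge\varphi$.*

*Proof.* Write $q=q_S(y,y)$. If $y$ is joined with a single node by an edge of weight $c$, then $q$ is $4c^2$ times its value for a simple edge.

For $G_2^{(m)}$, a single edge gives $q=c^2/\sin^2(\pi/m)$. It must be multiple or dotted if $m\le6$. So the least value is $1.327\ldots$, attained for $m=7$. Two edges give $q>2$.

For $H_3$, a simple edge at the first, second or third node gives $q=1.96\ldots$, $\varphi^2$ or $(5+\sqrt5)/8$ respectively. A single simple edge at the third node makes $y$ good. A double edge there gives $D_S(y)=\varphi/2$.

For $H_4$, a simple edge gives $q=\varphi^2$ at the last node and $q>9$ elsewhere.

For $F_4$, a simple edge gives $q=1$ at a leaf and $q=3$ at an inner node. A parabolic subdiagram appears if the only edge is at a leaf and has label $3$, $4$ or $6$, or is at an inner node and has label $3$. Simple edges at both leaves give $q=2+\sqrt2$. Any other choice of two or more edges gives $q\ge5$. ∎

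Now let $S=B_k$ have nodes $t_1,\dots,t_k$, where $t_1t_2$ is the double edge. In an orthonormal basis, $t_1=\varepsilon_1$ and $t_i=(\varepsilon_i-\varepsilon_{i-1})/\sqrt2$. Define the *coordinates* of a node $y\notin S$ by

$$y_1=c_{yt_1},\qquad y_i=y_{i-1}+\sqrt2\,c_{yt_i}.$$

Then $q_S(y,z)=\sum y_iz_i$. For $i\ge2$, a simple edge $yt_i$ raises the coordinate by $\alpha$, and a double edge raises it by $1$.

**Lemma 2.5.** *Let $y$ be a bad neighbor of $S=B_k$, $k\ge3$, and let $t_j$ be the first node joined with $y$.*

1. *Suppose that $yt_j$ is not special.*
   - *If $j\ge2$, then $j<k$, the edge $yt_j$ is simple, and $yt_{j+1}$ is multiple or dotted.*
   - *If $j=1$, then either $y$ is joined with $t_2$, or $yt_1$ is simple and $y$ is joined with $t_3$ or $t_4$.*
2. *Either $y$ is joined only with $t_k$, by a special edge, or $D_S(y)>0.95$. In the latter case $D_S(y)\ge\varphi$ if $k\ge5$.*

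*In the first case of part 2, an edge with label $m$ gives $D_S(y)=\cos(2\pi/m)$.*

*Proof.* If part 1 fails, then either $y$ is good or $S+y$ contains one of $\widetilde A_2$, $\widetilde B_l$, $\widetilde C_l$, $\widetilde F_4$.

We turn to part 2. If $2\le j<k$, then $(y_j,y_{j+1})$ is at least $(\alpha,1+\alpha)$, or both entries are at least $\sqrt2\cos(\pi/5)$. Hence $D_S(y)\ge\varphi$.

If $j=1$ and $yt_1$ is special, then $D_S(y)\ge k\cos^2(\pi/5)-1$.

If $j=1$ and $yt_1$ is not special, then all coordinates are at least $1/2$. Moreover $y_i\ge1/2+\alpha$ for $i\ge\min(k,4)$. These estimates give the stated bounds. ∎

### 2.4. Galois conjugation

**Lemma 2.6.** *Suppose that $\Sigma$ contains a light Lannér diagram. Then for any vertex $V$ and any $y\notin V$,*

$$D_V(y)\notin\{\varphi/2,\ \varphi,\ \varphi^3,\ \cos(2\pi/5),\ \cos(2\pi/7)\}.$$

*Proof.* We first show that $U=\Sigma-a-b$ spans $\mathbb R^{d,1}$. Suppose it does not.

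The span of $U$ is indefinite, because $|U|>d$. It contains an elliptic diagram of order $d-1$, namely a vertex through $a$ with $a$ deleted. So it has signature $(d-1,1)$, and $U$ contains no vertex. Thus $U$ defines a Coxeter polytope $Q\subset\mathbb H^{d-1}$ that has a vertex.

Consider an elliptic subdiagram of $U$ of order $d-2$. It defines a polygonal face of $P$ whose sides alternate between $U$ and $\{a,b\}$. Exactly two of these sides therefore come from $U$. So every edge of $Q$ has two endpoints, and $Q$ is compact [V2, Proposition 4.2]. This contradicts Theorem A.

Hence $a$ is a linear combination of nodes of $U$, with coefficients in a real cyclotomic field. It follows that all entries of the Gram matrix $G$ of $\Sigma$, including $c_{ab}$, lie in such a field.

Choose an automorphism $\sigma$ of the cyclotomic numbers that fixes $e^{2\pi i/8}$ and squares $e^{2\pi i/5}$ and $e^{2\pi i/7}$. It fixes $\sqrt2$ and makes all five listed numbers negative.

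Suppose that $\sigma D_V(y)<0$. Every conjugate of the Gram matrix of an elliptic diagram is positive definite. Hence the submatrix of $\sigma G$ on $V+y$ is positive definite. Since $\sigma G$ has rank $d+1$, it is positive semidefinite. But $\sigma$ fixes the indefinite Gram matrix of the light Lannér diagram, a contradiction. ∎

## 3. Proof of the Main Theorem

### 3.1. Subdiagrams of the types $H_3$, $H_4$ and $F_4$

In this subsection we show that all closed stiff diagrams are far. By Lemma 2.1, a near one has order $3$ or $4$, and then $d\le8$.

**Lemma 3.1.** *If $S$ is a near diagram of type $H_4$ or $F_4$, then $S^\perp$ is not a light Lannér diagram.*

*Proof.* Suppose that $S^\perp$ is a square or the pentagon. It contains at most one end. Choose $x\in S^\perp$, not an end, such that $S_1=S^\perp-x$ is of type $B_3$ or $B_4$. The table below gives the coordinates of $x$; in each case $D_{S_1}(x)>0.95$.

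By (3), a node $y\in S_1^\perp\setminus S$ would have $D_S(y)<1.06$. Lemma 2.4 forbids this. So by Lemma 2.3, $S_1$ lies in a connected vertex, which must be $B_d$.

Let $w$ be the node following $S_1$ in this vertex. It is a bad neighbor of $S$, and its coordinates with respect to $S_1$ are $(0,\dots,0,\alpha)$. If $\xi$ is the last coordinate of $x$, then (2) gives

$$D_S(w)=\frac{(\alpha\xi+c_{wx})^2}{D_{S_1}(x)}-\frac12 .$$

The values, according to the label of $wx$, are as follows.

| coordinates of $x$ | label $\le3$ | label $4$ | label $5$ | label $\ge6$ |
|---|---|---|---|---|
| $(\frac12,\frac12,\frac12+\alpha)$ | $<1.42$ | $2.04\ldots$ | $2.38\ldots$ | in $(2.58,\,3.09)$ |
| $(\frac12,\frac12,\frac32)$ | $<0.9$ | $1.28\ldots$ | $1.49\ldots$ | in $(1.621,\,1.93)$ |
| $(\frac12,\frac12,\frac12,\frac12+\alpha)$ | $<1.02$ | $1.51\ldots$ | $1.78\ldots$ | in $(1.94,\,2.35)$ |

By Lemma 2.4, $D_S(w)$ equals $\varphi=1.618\ldots$, or equals $4\cos^2(\pi/7)-1=2.24\ldots$, or is at least $1+\sqrt2=2.41\ldots$. This excludes the labels up to $5$.

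If the label is at least $6$, then $wx$ is a component of $Z$. So no other edge at $w$ is dotted or has label at least $7$. Then $D_S(w)$ is $\varphi$, $1+\sqrt2$, or at least $4$. This excludes the last column. ∎

**Lemma 3.2.** *Suppose that a near closed stiff diagram exists. Then $\Sigma$ has no light Lannér subdiagrams. Moreover, for every near closed stiff $S$ there is a diagram $S_1$ such that, after naming the ends suitably,*

$$S^\perp=S_1+b,\qquad S_1^\perp=S+a. \tag{4}$$

*Here $S$ and $S_1$ are of type $H_3$ or $H_4$, and $S+S_1$ is a vertex. Each of $S+a$ and $S_1+b$ is one of $[5,3,4]$, $[5,3,3,3]$, $[5,3,3,4]$.*

*Proof.* By Lemmas 2.1 and 3.1, $S^\perp$ contains a stiff diagram $S_1$ of order $d-|S|$. One of $S$, $S_1$ has order $4$, and the other has order at least $3$.

Take any $x\in S^\perp\setminus S_1$ and any $y\in S_1^\perp\setminus S$; the latter exists by Lemma 2.3. By (3) and Lemma 2.4, $c_{xy}^2\ge\varphi^2/2>1$. So $xy$ is the dotted edge. This proves (4), and shows that $S$ contains no end.

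The argument applies to every choice of $S_1$. Hence the Lannér diagram $S^\perp$ contains only one stiff subdiagram of order $d-|S|$. It is therefore one of the three paths in the statement, or the pentagon.

One of $S$, $S_1$ is a near closed diagram of order $4$; call it $R$. By Lemma 3.1 and the preceding paragraph, $R^\perp$ is one of the three paths. Let $y$ be the end lying in $R^\perp$, and let $V=S+S_1$. Then $D_V(y)$ is $\varphi/2$, $\varphi$ or $\varphi^3$. By Lemma 2.6 there are no light Lannér subdiagrams. In particular, the pentagon does not occur.

It remains to show that $S_1$ is closed, since we may then exchange the roles of $S$ and $S_1$. Suppose it is not. Then $S_1=H_3$, its last node $u$ is joined with $b$ by a double edge, and $u$ is joined by a simple edge with a good neighbor $g\ne a$.

To avoid $\widetilde B_3$, the node $g$ must be joined with $b$. The triangle $\{g,u,b\}$ is not light, so $gb$ is heavy. A closed diagram containing $gb$ is then near and stiff, and it contains an end. We have seen that this is impossible. ∎

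**Lemma 3.3.** *Every closed stiff diagram is far.*

*Proof.* Suppose not, and take $S$ and $S_1$ as in Lemma 3.2. That lemma shows that, in any near closed stiff diagram, only the last node lies outside $Z$. Hence every heavy edge of $\Sigma$ lies in $Z$.

Every Lannér subdiagram other than $ab$ contains a heavy edge. By (1), there is a heavy edge $pp'$ besides those of $S$ and $S_1$.

Let $s$ and $u$ be the last nodes of $S$ and $S_1$. The diagrams $S-s$, $S_1-u$ and $pp'$ lie in three different components of $Z$. By (4), the node $p$ is joined with both $S$ and $S_1$. So $p$ is joined with $s$ and $u$, and with no other node of $V=S+S_1$.

The edge $ps$ is not heavy, because $s\notin Z$. If it were double, then $p$, $s$, $a$ and the node preceding $s$ would contain $\widetilde B_3$ or $\widetilde C_2$. So $ps$ is simple. The same argument applies to $pu$, $p's$ and $p'u$.

Thus $p$ and $p'$ have the same projection to the span of $V$. Lemma 2.2 now gives $c_{pp'}=-1$, which is absurd. ∎

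Lemma 3.3 has the following consequence, which we use throughout the rest of the proof.

> **(5)** All heavy edges and all subdiagrams $F_4$ lie in $Z$. Any two special edges are disjoint and are not joined.

### 3.2. Multiple edges far from the dotted edge

**Lemma 3.4.** *There is a light Lannér subdiagram none of whose double edges lies in a far closed diagram.*

*Proof.* Suppose not. By Lemma 3.3, every Lannér subdiagram other than $ab$ then has a multiple edge lying in a far closed diagram. Each such closed diagram is a component of $Z$ and has exactly one multiple edge. By (1), there are at least three of them, say $R_1,R_2,R_3$.

By Lemma 2.1, the diagram $(R_2+R_3)^\perp$ is connected. It contains $R_1$ and $a$, so it contains a neighbor $y_1$ of $R_1$. This neighbor is bad, is not an end, and does not lie in $Z$. Define $y_2$ and $y_3$ in the same way.

The non-elliptic diagrams $R_i+y_i$ must be pairwise joined. Hence $y_1,y_2,y_3$ are pairwise joined. Two of them are joined with the same end, and together with it they form a Lannér triangle. This triangle has no node in $Z$, a contradiction. ∎

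### 3.3. Subdiagrams of the type $B_k$

Call a closed diagram of type $B_k$ *admissible* if it is near and its double edge lies in no subdiagram $F_4$. By Lemmas 3.3 and 3.4, admissible diagrams exist. By (5), if a double edge has a node outside $Z$, then every closed diagram containing that edge is admissible.

Fix an admissible diagram $S=B_k$ with nodes $t_1,\dots,t_k$. **Choose $S$ to contain an end if this is possible.** By Lemma 2.1, $k\ge3$. By Lemma 3.4, we may apply Lemma 2.6.

**Lemma 3.5.** *If $k<d$, then $S^\perp$ is a light triangle or a light square.*

*Proof.* Otherwise $S^\perp$ contains a stiff diagram $S_1$ of order $d-k$. A closed diagram $R\supset S_1$ is far, so both ends lie in $R^\perp\subset S_1^\perp$.

Take $x\in S^\perp\setminus S_1$. It is a bad neighbor of $S_1\subset Z$, so it is not an end and does not lie in $Z$. Hence no edge at $x$ is special.

By (3) and Lemma 2.4, every $y\in S_1^\perp\setminus S$ satisfies:

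- $D_S(y)<0.62$ if $|S_1|\ge3$;
- $D_S(y)<1.57$ if $|S_1|=2$, in which case $k\ge5$.

By Lemma 2.5, each such $y$ is joined with $t_k$ by a special edge.

One of the ends, say $b$, lies outside $S$ and is therefore such a node. By (5), $t_k=a$, and there is no other such node. So $R^\perp-b\subset S$ is elliptic, and the face defined by $R$ is a simplex. This simplex has dimension at least $3$ and has two disjoint facets, which is impossible. ∎

In particular, $k\ge4$. We now fix a vertex $V=S+S_1$ and a node $x$.

- If $k<d$, choose $x\in S^\perp$ so that $S_1=S^\perp-x$ is $B_2$ or $B_3$. Take $x$ not an end, unless $S^\perp=(3,3,4)$ leaves no choice.
- If $k=d$, let $S_1$ be empty and let $x=t_d^*$.

**Lemma 3.6.** *There are $i\in\{1,2\}$ and a node $y$ such that $V-t_i+y$ is a vertex, no dotted edge joins $y$ with $V$, and one of the following holds.*

- **(A)** *The node $y$ is joined with $S-t_i$ by a heavy edge and is not joined with $S_1$. If $k=d$, this edge is $yt_1$, and $y$ is not joined with $t_3,\dots,t_d$.*
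- **(B)** *The only edges from $y$ to $S$ are a simple edge $yt_2$ and a double edge $yt_3$.*
- **(C)** *The only edges from $y$ to $S$ are a simple edge $yt_1$ and a simple or double edge $yt_3$.*
- **(D)** *The node $y$ is joined with $t_1$, $t_2$ and at most one further node $t_l$ of $S$, by non-special edges. If $k=d$ and $t_l$ is present, then $l\le4$ and $yt_2$ is double.*

*Proof.* Put $i=2$ if $t_1t_1^*$ is a special edge, and $i=1$ otherwise. Let $y=t_i^*$.

If $i=2$, then by (5) the node $t_2$ lies on no special edge. Also $t_2\notin Z$, since $t_1$ is either an end or lies in a component of $Z$ that already has a multiple edge. So in both cases $yt_i$ is not special. All other edges from $y$ to $V$ lie in the elliptic diagram $V-t_i+y$.

Suppose that $y$ has a heavy edge to $S$. Then the component of $y$ in $V-t_i+y$ is stiff, so it has order at most $4$ and no other multiple edge. This gives (A).

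Now suppose that it has none. The node $y$ is a neighbor of $S$, since otherwise $V+y$ would be elliptic. It is bad because $S$ is closed. It has at most one edge to the path $t_{i+1},\dots,t_k$. Lemma 2.5(1) and the absence of an $F_4$ through $t_1t_2$ leave the patterns (B), (C) and (D).

Finally, suppose that in (D) we have $k=d$ and $t_l$ is present. Then $i=2$, and $yt_l$ is simple because $V-t_2+y$ is elliptic. The edge $yt_2$ is double, since otherwise $y,t_2,\dots,t_l$ would form a parabolic cycle. If $l\ge5$, then $t_3,t_2,y,t_l$ form an $F_4$ not lying in $Z$, contrary to (5). ∎

**Lemma 3.7.** *We have $k=d$.*

*Proof.* Suppose that $k<d$. Let $\xi$ be the last coordinate of $x$ with respect to $S_1$. Then $\xi\ge\frac12+\alpha$, and:

- if $S^\perp$ is a triangle, then $k\ge5$ and $D_{S_1}(x)\ge\xi^2-\frac34$;
- if $S^\perp$ is a square, then $k\ge4$ and $D_{S_1}(x)=\xi^2-\frac12$.

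For a triangle this holds for either numbering of the nodes of $S_1$. In both cases $D_{S_1}(x)\ge\alpha$.

Take $y$ from Lemma 3.6. In case (A), the edge $xy$ is not special by (5), so (3) gives $D_S(y)\le\alpha$. By Lemma 2.5, $y$ is joined with $S$ only at $t_k$. The label of this edge is $5$, because $\{t_{k-1},t_k,y\}$ is elliptic. So $D_V(y)=\cos(2\pi/5)$, contrary to Lemma 2.6.

In cases (B)–(D) we have $D_S(y)\in\mathbb Q(\sqrt2)$ and

$$D_S(y)\ge(k-2)\left(\tfrac12+\alpha\right)^2-\tfrac12 .$$

This exceeds $3.8$ for a triangle and $2.4$ for a square.

*Case 1: $xy$ is not dotted.* If $y\in S_1^\perp$, then (3) gives $D_S(y)<\sqrt2$, which is too small. So $y$ is a good neighbor of $S_1$.

The diagram $S_1+y$ is not $F_4$. Indeed, $F_4$ is closed, whereas $y$ is joined with $S-t_i$. So $S_1+y$ is of type $B$, and we may number $S_1$ so that $y$ is joined with its last node. By (2),

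$$D_S(y)=\frac{(\alpha\xi+c_{xy})^2}{D_{S_1}(x)}-\frac12 . \tag{6}$$

This is a quadratic equation for $c_{xy}$ over $\mathbb Q(\sqrt2)$. Its other root is less than $-1$, so that root is not a conjugate of $\cos(\pi/m)$. Hence $c_{xy}\in\mathbb Q(\sqrt2)$, and so $c_{xy}\le\alpha$. Therefore

$$D_S(y)\le\frac{(\xi+1)^2}{2D_{S_1}(x)}-\frac12 .$$

After substituting the bounds on $D_{S_1}(x)$, the right side decreases with $\xi$. At $\xi=\frac12+\alpha$ it is less than $3$ for a triangle and less than $2.1$ for a square. This is a contradiction.

*Case 2: $xy$ is dotted.* Then $S^\perp=(3,3,4)$, and we may assume that $x=b$ and $y=a$. By the choice of $S$, no admissible diagram contains an end.

The double edge $S_1$ is joined with $b$. So it lies in an admissible diagram, of order at least $3$, and has a good neighbor $g\ne a$.

The nodes $g$ and $b$ are not joined:

- a simple edge would give $\widetilde A_2$;
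- a double edge would lie in an admissible diagram containing $b$;
- a heavy edge is excluded by (5).

Formula (6), applied to $g$, gives $D_S(g)=0.53\ldots$. By Lemma 2.5, this number must be $\cos(2\pi/m)$ for some integer $m$. But it lies strictly between $\cos(2\pi/6)$ and $\cos(2\pi/7)$. ∎

**Lemma 3.8.** *The equality $k=d$ is also impossible.*

*Proof.* Put $\beta=\sqrt2\,c_{xt_d}$. Since $S-t_d+x$ is elliptic, Lemma 2.5 leaves two possibilities for the coordinates of $x$.

- They are $(0,\dots,0,\beta)$, and $xt_d$ is special. The labels $5$ and $7$ are excluded by Lemma 2.6, and the label $6$ gives $\widetilde G_2$. So $D_S(x)=\beta^2-1\ge\alpha$.
- They are $(0,\dots,0,\alpha,\alpha+\beta)$ with $\beta\ge1$. So $D_S(x)=\beta(\beta+\sqrt2)\ge1+\sqrt2$.

In both cases

$$(x_{d-1}+x_d)^2\le(1+\sqrt2)\,D_S(x),\qquad \sqrt{D_S(x)}>0.84 .$$

If $xt_d$ is not special, then it is double and $\sqrt{D_S(x)}>1.55$.

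Take $y$ from Lemma 3.6. Its coordinates satisfy $y_4=\dots=y_d=h$ for some $h$. By Lemma 2.2,

$$c_{xy}\ge\kappa\sqrt{D_S(x)},\qquad\text{where }\ \kappa=\sqrt{D_S(y)}-1.554\,h .$$

Since $d\ge7$, we have the following bounds. In each row the resulting lower bound for $\kappa$ increases with $h$.

| case | $h\ge$ | $D_S(y)\ge$ | $\kappa>$ |
|---|---|---|---|
| (A) | $\cos(\pi/5)$ | $6h^2-0.35$ | $0.63$ |
| (B) | $1+\alpha$ | $5h^2-\frac12$ | $0.95$ |
| (C) | $\frac12+\alpha$ | $5h^2-\frac12$ | $0.72$ |
| (D) without $t_l$ | $\frac12+\alpha$ | $6h^2-\frac34$ | $0.95$ |
| (D) with $t_l$ | $\frac32+\alpha$ | $4h^2$ | $0.95$ |

In case (A), the node $x$ is joined with the heavy edge $yt_1$. By (5), $xt_d$ is not special, so $c_{xy}>1.55\cdot0.63>\alpha$. Then $xy$ is a second special edge at $y$, contrary to (5).

In cases (B) and (D), we have $c_{xy}>0.84\cdot0.95>\alpha$. In case (C), we have $c_{xy}>1/2$, and $xy$ is not double, since otherwise $x,y,t_1,t_2$ would form $\widetilde C_3$. So in all three cases $xy$ is special.

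By (5), the edge $xt_d$ is then not special, so it is double. Hence $c_{xy}>1.55\cdot0.72>1$, and $\{x,y\}=\{a,b\}$.

Thus $S$ contains no end. But the double edge $xt_d$ lies in an admissible diagram containing the end $x$. This contradicts the choice of $S$. ∎

Lemmas 3.7 and 3.8 contradict each other. Hence $n\le d+3$. By Theorem B, $P$ is then Bugaenko's $8$-polytope, and the Main Theorem is proved. ∎

**Remark.** For $d\le6$, Lemma 2.1 allows near closed diagrams of order $2$. Heavy edges may then be joined with the dotted edge, as they are in known examples. Statement (5) fails, and the argument above does not apply.
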